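\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Sector decomposition without triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poles of a Euclidean loop integral are separated directly on the normal
cones of its Newton polytope, and these cones are never triangulated.
The method covers logarithmic and power divergences.
It gives one sector for each vertex of the polytope and at most one
lower-dimensional integral for each other face.
All of these integrals converge absolutely.
For diagrams with $E$ propagators, bounded degree of divergence, a bounded
number of light-like legs and otherwise generic kinematics, the whole result
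has size $2^{O(E)}$, subtraction terms included.
We also prove that every method which factorizes the integrand on unit cubes
needs $2^{\Omega(E\log E)}$ sectors for some diagrams of this class.
\end{abstract}

\section{Introduction}

Before a divergent loop integral in $D=4-2\epsilon$ dimensions can be evaluated
numerically, its poles in $\epsilon$ must be made explicit.
The standard tool is sector decomposition \cite{BH}.
It reduces the problem to Taylor subtractions in independent variables, such as
\begin{equation}\label{onedim}
\int_0^1 dx\,x^{-2-\epsilon}f(x)
=-\frac{f(0)}{1+\epsilon}-\frac{f'(0)}{\epsilon}
+\int_0^1 dx\,x^{-2-\epsilon}\bigl(f(x)-f(0)-xf'(0)\bigr).
\end{equation}
Two facts are used here.
Each subtracted term is homogeneous, so it can be integrated exactly, and the
remainder vanishes fast enough at the boundary.
Neither fact requires the divergent directions of a multiple integral to be
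linearly independent.

Iterative strategies that are guaranteed to terminate were given in
Refs.~\cite{BW,ST}.
Kaneko and Ueda \cite{KU1,KU2} obtained fewer sectors by geometry.
They divide the domain into cones according to the dominant monomials, and then
triangulate the cones to get independent variables.
The triangulation can multiply the count considerably: for the triple box it
turns 856 cones into 6568 sectors.
The strategy G2 of Ref.~\cite{SecDec} usually lowers the count by omitting the
primary sectors, but it also triangulates.

Several other approaches have been developed.
Integration by parts \cite{NP,BFP,Panzer} needs no sectors, but a pole does not
lower the dimension of the integral, and the expressions grow rapidly
\cite{MPS}.
Tropical sampling \cite{Borinsky} avoids an explicit triangulation for
convergent integrals whose polytopes are generalized permutohedra.
Tropical subtraction \cite{Hillman,Sal1,SubTropica} was recently extended by
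Salvatori \cite{Sal2} to all logarithmically divergent integrals with positive
coefficients.
His convergent formula is a sum over a triangulation of the divergent cones,
and he leaves its extension to power divergences open.
A second formula of Ref.~\cite{Sal2} has been extended to power divergences by
Schnetz \cite{Schnetz}.
That formula is designed for analytic integration, and its terms are divergent
integrals with a finite-part prescription.

In this paper we remove the triangulation, and we show that this gains more
than any choice of triangulation can.
\begin{enumerate}
\item For divergences of any degree, the integral is a sum of absolutely
convergent integrals over the untriangulated cones.
Each pole lowers the dimension of the integration (Theorem~\ref{main}).
\item For a large class of diagrams, including massless on-shell ones, the
complete result can be constructed, and its integrands evaluated, in $2^{O(E)}$
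operations (Theorem~\ref{size}).
\item Within this class, every factorizing sector decomposition needs
$2^{\Omega(E\log E)}$ sectors in the worst case.
The convergent formula of Ref.~\cite{Sal2} obeys a lower bound of the same form
(Theorem~\ref{lower}).
\end{enumerate}
As far as we know, these three statements are new.

\section{Sector decomposition}

Geometric sector decomposition proceeds as follows.
\begin{enumerate}
\item Write the loop integral in Feynman parameters.
\item Divide the domain into cones with fixed dominant monomials.
\item Triangulate the cones and map each piece to a unit cube.
\item Separate the poles as in Eq.~(\ref{onedim}).
\item Integrate the Laurent coefficients.
\end{enumerate}
We keep steps 1 and 2, omit step 3, and give new versions of steps 4 and 5.

Put $x_i=e^{-y_i}$ and write $(\cdot,\cdot)$ for the inner product.
We consider
\begin{equation}\label{euler}
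I=\int_{\R^n}dy\;e^{-(\nu,y)}\prod_{j=1}^J P_j(e^{-y})^{-\lambda_j},
\qquad
P_j(x)=\sum_{m\in A_j}c_{j,m}x^m,
\end{equation}
where the sets $A_j\subset\Z^n$ are finite and all $c_{j,m}>0$.
Let $A=A_1+\dots+A_J$, and let the Newton polytope $\Delta$ be the convex hull
of $A$.
We assume $\dim\Delta=n$, since otherwise the integral is scaleless.
Outside its region of convergence, $I$ is defined by meromorphic continuation
in $(\nu,\lambda)$.
These exponents are then taken to be affine functions of $\epsilon$, real at
$\epsilon=0$.

Up to gamma functions, a scalar $L$-loop integral with $E$ propagators has this
form in the Euclidean region.
One sets $x_E=1$, $n=E-1$ and
\[
P_1=\U,\quad P_2=\F,\quad
\lambda_2=\sum_e\nu_e-\frac{LD}{2},\quad \lambda_1=\frac D2-\lambda_2,
\]
where $\U$ and $\F$ are the Symanzik polynomials.

Step 2 produces the normal fan $\Sigma$ of $\Delta$.
It has one cone for each face of $\Delta$, consisting of the $y$ for which
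$(m,y)$ is minimal on that face.
All cones are pointed.
We call the $n$-dimensional cones \emph{sectors}; they correspond to the
vertices of $\Delta$.
By a \emph{ray} of a cone we mean the primitive integer vector on one of its
edges.

In a sector $\sigma$ each $P_j$ has a unique dominant exponent $v_j\in A_j$.
It satisfies $(m-v_j,y)\ge0$ for all $m\in A_j$ and $y\in\sigma$.
The integrand equals $e^{-(a,y)}f(y)$, where
\begin{equation}\label{local}
a=\nu-\sum_j\lambda_jv_j,\qquad
f=\prod_jp_j^{-\lambda_j},\qquad
p_j=\sum_{m\in A_j}c_{j,m}e^{-(m-v_j,y)} .
\end{equation}
For a ray $r$ of $\sigma$ put
\[
\omega_r=(a,r)=(\nu,r)-\sum_j\lambda_j\min_{m\in A_j}(m,r).
\]
This does not depend on $\sigma$.
Let $N_r$ be the least non-negative integer with $\omega_r+N_r>0$ at
$\epsilon=0$.
Thus $N_r=0$ for a convergent ray and $N_r=1$ for a logarithmic divergence.
Fix an integer $N\ge1$ with $N_r\le N$ for all rays.
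As usual we assume that $\epsilon$ regulates the integral: none of the functions
$\omega_r(\epsilon)+i$, with $i=0,\dots,N_r-1$, vanishes identically.

\section{Geometric method without triangulation}

\subsection{An example}

Take the one-loop box of Ref.~\cite{KU2}, which has
\[
\U=1+x_1+x_2+x_3,\qquad \F=c_0x_1+c_1x_2x_3+c_2x_1x_3
\]
and the integrand $x_1x_2x_3\,\U^{2\epsilon}\F^{-2-\epsilon}$.
The sector $\sigma$ in which $1$ and $x_1$ dominate has four rays,
\[
r_1=(1,1,0),\quad r_2=(1,0,1),\quad r_3=(0,1,0),\quad r_4=(0,0,1),
\]
with $\omega_r=-\epsilon,\,-\epsilon,\,1,\,1$.
Ref.~\cite{KU2} cuts it in two, while we keep it whole.
With $u=x_2x_3/x_1$ we have $f=\U^{2\epsilon}(c_0+c_1u+c_2x_3)^{-2-\epsilon}$.
The limits of $f$ along $r_1$, along $r_2$, and along both are
\begin{gather*}
f_1=(1+x_3)^{2\epsilon}(c_0+c_1u+c_2x_3)^{-2-\epsilon},\\
f_2=(1+x_2)^{2\epsilon}(c_0+c_1u)^{-2-\epsilon},\qquad
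f_{12}=(c_0+c_1u)^{-2-\epsilon}.
\end{gather*}
Split $f$ into the four parts
\[
g_{00}=f_{12},\quad g_{01}=f_1-f_{12},\quad g_{10}=f_2-f_{12},\quad
g_{11}=f-f_1-f_2+f_{12},
\]
and put $h_\kappa=x_1^{-1-\epsilon}x_2x_3\,g_\kappa$.
The two indices refer to $r_1$ and $r_2$.
An index $0$ means that $g_\kappa$ is constant along the ray, and an index $1$
means that it decays.

Write $\rho_{ij}$ for the face spanned by $r_i$ and $r_j$, and $\rho_i$ for the
face spanned by $r_i$.
The sector is swept out by moving $\rho_{34}$ and $\rho_{24}$ along $r_1$.
It is also swept out by moving $\rho_{34}$ and $\rho_{13}$ along $r_2$.
Whenever $g_\kappa$ is constant along a divergent ray of the current domain, we
integrate along that ray exactly.
This gives
\begin{equation}\label{box}
\begin{split}
\int_\sigma e^{-(a,y)}f={}&\int_\sigma h_{11}
+\frac1{\epsilon^2}\int_{\rho_4}h_{00}\\
&-\frac1\epsilon\Bigl[\int_{\rho_{34}}(h_{00}+h_{01}+h_{10})
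+\int_{\rho_{24}}h_{01}+\int_{\rho_{13}}h_{10}\Bigr].
\end{split}
\end{equation}
Every integral on the right converges at $\epsilon=0$.
The double pole has the coefficient $\int_0^1dz\,(c_0+c_1z)^{-2}$, as it has in
the triangulated form.

\subsection{Subtraction terms}

In general a sector can have exponentially many rays, so a product of Taylor
operators over all rays cannot be expanded term by term.
We obtain all subtraction terms at once from a finite-dimensional algebra.

Fix a sector $\sigma$.
For an integer vector $m$ with $(m,y)\ge0$ on $\sigma$, define its
\emph{pattern} $\kappa(m)$ by
\[
\kappa(m)_r=\min\{(m,r),N_r\},\qquad r\text{ a ray of }\sigma .
\]
Then $\kappa(m+m')=\kappa(m)\oplus\kappa(m')$, where
$(\kappa\oplus\kappa')_r=\min\{\kappa_r+\kappa'_r,N_r\}$.
Let $K=K_\sigma$ be the finite set of patterns of all sums of the vectors
$m-v_j$, with $m\in A_j$ and $1\le j\le J$.
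We use the commutative algebra with basis $[\kappa]$, $\kappa\in K$, and product
\[
[\kappa][\kappa']=[\kappa\oplus\kappa'] .
\]
Its unit is $[0]$.
For $N=1$ it is a M\"obius algebra in the sense of Solomon \cite{Solomon}.
We attach to each monomial its pattern, and define functions $g_\kappa$ by
\begin{equation}\label{gdef}
\hat p_j=\sum_{m\in A_j}c_{j,m}e^{-(m-v_j,y)}\,[\kappa(m-v_j)],
\qquad
\prod_j\hat p_j^{\,-\lambda_j}=\sum_{\kappa\in K}g_\kappa(y)\,[\kappa].
\end{equation}

The powers in Eq.~(\ref{gdef}) have a closed form.
Since $[\kappa]^{N+1}=[\kappa]^N$, each $[\kappa]^N$ is idempotent.
Expand $1=\prod_\kappa\bigl([\kappa]^N+(1-[\kappa]^N)\bigr)$ one factor at a
time, and drop the terms that vanish.
At each stage the remaining terms are orthogonal idempotents, so there are at
most $|K|$ of them.
For each final term $\pi$ and each $\kappa$, either $\pi[\kappa]^N=0$, or
$\pi[\kappa]^N=\pi$ and hence $\pi[\kappa]=\pi$.

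Let $p_j^\pi$ be the sum of the terms of $p_j$ whose patterns satisfy
$\pi[\kappa]=\pi$.
It contains the constant term $c_{j,v_j}$, so it is positive.
The element $\pi(\hat p_j-p_j^\pi)$ is a sum of commuting nilpotent elements,
and is therefore nilpotent.
Thus multiplication by $\hat p_j$ is a matrix with the positive eigenvalues
$p_j^\pi$, and its usual matrix power is
\begin{equation}\label{power}
\hat p_j^{\,-\lambda_j}=\sum_\pi\sum_{i=0}^{|K|-1}\binom{-\lambda_j}{i}
(p_j^\pi)^{-\lambda_j-i}\;\pi\,(\hat p_j-p_j^\pi)^i .
\end{equation}

Put $S(\kappa)=\{r\mid\kappa_r<N_r\}$.
The next lemma provides the two facts used in Eq.~(\ref{onedim}).

\begin{lemma}\label{sub}
The functions $g_\kappa$ are analytic in $y\in\R^n$ and entire in $\lambda$.
Moreover:
\begin{enumerate}
\item[(a)] $\sum_\kappa g_\kappa=f$.
\item[(b)] $g_\kappa(y+tr)=e^{-\kappa_rt}g_\kappa(y)$ for $r\in S(\kappa)$ and
$t\in\R$.
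\item[(c)] $|g_\kappa(\sum_rt_rr)|\le C\exp(-\sum_r\kappa_rt_r)$ for all
$t_r\ge0$.
The sums run over all rays of $\sigma$, and $C$ is locally uniform in $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\ne v_j$, replace the term $c_{j,m}e^{-(m-v_j,y)}$ by an independent
variable $w_{j,m}$.
Then $f$ and $g_\kappa$ become functions $\Phi(w)$ and $\Phi_\kappa(w)$.
By Eq.~(\ref{power}) they are analytic near the closed orthant $w\ge0$ and entire
in $\lambda$.

For small $w$ the matrix powers are given by the binomial series.
Hence $\Phi_\kappa$ is the sum of those terms of the Taylor series of $\Phi$
whose monomial $\prod w_{j,m}^{i_{j,m}}$ satisfies
\[
\kappa\Bigl(\sum_{j,m}i_{j,m}(m-v_j)\Bigr)=\kappa .
\]
This gives $\sum_\kappa\Phi_\kappa=\Phi$ for small $w$.
Give $w_{j,m}$ the degree $(m-v_j,r)$.
Every monomial of $\Phi_\kappa$ has degree at least $\kappa_r$, and exactly
$\kappa_r$ if $r\in S(\kappa)$.
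So for $r\in S(\kappa)$ and fixed $t$, the substitution
$w_{j,m}\to e^{-t(m-v_j,r)}w_{j,m}$ multiplies $\Phi_\kappa$ by $e^{-\kappa_rt}$
for small $w$.
Both identities extend to all $w\ge0$ by analyticity.
This proves (a) and (b).

For (c), introduce one variable $z_r=e^{-t_r}$ for every ray, although the rays
may be linearly dependent.
Substituting $w_{j,m}=c_{j,m}\prod_rz_r^{(m-v_j,r)}$ in $\Phi_\kappa$ gives a
function $\Psi(z)$, analytic near the closed unit cube, which equals
$g_\kappa(\sum t_rr)$.
The rays span $\R^n$, so $w=0$ at $z=0$.
The Taylor series of $\Psi$ at $0$ is therefore divisible by
$\prod_rz_r^{\kappa_r}$.
By analyticity, $\partial_{z_r}^i\Psi$ vanishes on the whole facet $z_r=0$ of the
cube for $i<\kappa_r$.
Taylor's formula, applied in one variable after another, now gives
\[
|\Psi(z)|\le\prod_rz_r^{\kappa_r}\cdot
\max_{\text{cube}}\Bigl|\Bigl(\prod_r\partial_{z_r}^{\kappa_r}\Bigr)\Psi\Bigr| .
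\qedhere
\]
\end{proof}

\subsection{Separation of poles}

We normalize the measure on a cone $\rho$ by the lattice of integer points in
its linear span.
The cone $\{0\}$ has measure one.
For a facet $\rho'$ of $\rho$ and a ray $r$ of $\rho$, let $d_{\rho\rho'}(r)$ be
the lattice distance from $r$ to the span of $\rho'$.

Suppose that $h$ is integrable on $\rho$ and its facets, and that
$h(y+tr)=e^{-\beta t}h(y)$ with $\mathrm{Re}\,\beta>0$.
Since $\rho$ is pointed, a point of $\rho$ moving in the direction $-r$ leaves
$\rho$ through a facet that does not contain $r$.
So the cones $\rho'+\R_{\ge0}\,r$ over these facets partition $\rho$ up to
measure zero.
The Jacobian on each is $d_{\rho\rho'}(r)$, and
\begin{equation}\label{stokes}
\int_\rho h=\frac1\beta\sum_{\rho'}d_{\rho\rho'}(r)\int_{\rho'}h .
\end{equation}
Recursions of this type are known for volumes and for integrals of pure
exponentials \cite{Lasserre,Barvinok}.
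As in the volume algorithms of Ref.~\cite{BEF}, we store one value for each face
rather than following each chain of faces.

We apply Eq.~(\ref{stokes}) to $h_{\sigma\kappa}=e^{-(a,y)}g_\kappa$.
Call a face of $\sigma$ \emph{free} for $\kappa$ if it has no ray in $S(\kappa)$.
In every other face $\rho$ choose a ray $r(\rho)\in S(\kappa)$.
Define weights in order of decreasing dimension by
\begin{equation}\label{weights}
R_{\sigma\kappa}(\sigma)=1,\qquad
R_{\sigma\kappa}(\rho')=\sum_{\rho}R_{\sigma\kappa}(\rho)\,
\frac{d_{\rho\rho'}(r(\rho))}{\omega_{r(\rho)}+\kappa_{r(\rho)}} .
\end{equation}
The sum runs over the non-free faces $\rho$ of $\sigma$ that have $\rho'$ as a
facet.

\begin{theorem}\label{main}
For small $\epsilon\ne0$,
\begin{equation}\label{formula}
I=\sum_{\rho\in\Sigma}\int_\rho dy\;H_\rho(y,\epsilon),
\qquad
H_\rho=\sum_{\sigma\supseteq\rho}\;
\sum_{\substack{\kappa\in K_\sigma\\ \rho\text{ free for }\kappa}}
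R_{\sigma\kappa}(\rho)\,h_{\sigma\kappa}.
\end{equation}
There are $C,\delta,\epsilon_0>0$ such that $\epsilon^{\,n-\dim\rho}H_\rho$ is
analytic in $y$, holomorphic for $|\epsilon|<\epsilon_0$, and bounded by
$Ce^{-\delta|y|}$ on $\rho$.
Hence every integral can be expanded in $\epsilon$ under the integral sign, with
absolutely convergent coefficients.
\end{theorem}

\begin{proof}
Regard $(\nu,\lambda)$ as independent complex variables, and consider the open
convex sets
\[
\Omega_0=\{\mathrm{Re}\,\omega_r>0\text{ for all }r\}
\;\subseteq\;
\Omega=\{\mathrm{Re}\,\omega_r+N_r>0\text{ for all }r\}.
\]
The set $\Omega_0$ is not empty: take all $\lambda_j=1$ and $\nu$ in the interior
of $\Delta$.
The set $\Omega$ contains the point $\epsilon=0$.
Lemma~\ref{sub}(c) gives
\begin{equation}\label{decay}
\Bigl|h_{\sigma\kappa}\Bigl(\sum_rt_rr\Bigr)\Bigr|
\le C\exp\Bigl(-\sum_r(\mathrm{Re}\,\omega_r+\kappa_r)\,t_r\Bigr).
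\end{equation}
Since $|\sum t_rr|\le\max|r|\sum t_r$, on $\Omega_0$ every $h_{\sigma\kappa}$
decays exponentially on $\sigma$.
There $I=\sum_{\sigma,\kappa}\int_\sigma h_{\sigma\kappa}$ by Lemma~\ref{sub}(a).
By Lemma~\ref{sub}(b), Eq.~(\ref{stokes}) applies to every non-free face, with
$r=r(\rho)$ and $\beta=\omega_r+\kappa_r$.
Applying it in order of decreasing dimension until only free faces remain gives
Eq.~(\ref{formula}) on $\Omega_0$.

Every ray of a free face has $\kappa_r=N_r$.
By Eq.~(\ref{decay}), $h_{\sigma\kappa}$ therefore decays exponentially on that
face, locally uniformly in the larger set $\Omega$.
Its integral is holomorphic on $\Omega$, and the weights are rational.
So Eq.~(\ref{formula}) is the meromorphic continuation of $I$ to $\Omega$.

Finally, $R_{\sigma\kappa}(\rho)$ is a linear combination of products of
$n-\dim\rho$ factors $1/(\omega_r+\kappa_r)$ with $\kappa_r<N_r$.
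Each factor has at most a simple pole at $\epsilon=0$.
This gives the stated bound, and Cauchy's estimate justifies the expansion.
\end{proof}

Only the sectors give $n$-dimensional integrals.
Each sector contributes the single pattern $\kappa=(N_r)$, with weight one.
For a Feynman integral there are at most $4^E$ sectors, because $\U\F$ has degree
at most three in each variable.

The number of sectors is minimal in the following sense.
Suppose $\R^n$ is covered by finitely many regions, and that in region $s$ the
product $\prod_jP_j$ lies between two positive multiples of a monomial $x^{b_s}$.
Then every vertex $v$ of $\Delta$ is one of the $b_s$.
Otherwise we could take $y$ inside the sector of $v$ with $(v-b_s,y)\ne0$ for all
$s$, and $ty$ would lie in no region for large $t$.

\subsection{Integration of coefficients}

Step 5 needs no triangulation either.
We adapt the tropical sampling of Ref.~\cite{Borinsky} by using
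Eq.~(\ref{stokes}) again.
For a cone $\rho$ choose $b$ such that $0<(b,r)<\omega_r(0)+N_r$ for all its rays.
This is possible because $\rho$ is pointed.
Equation~(\ref{stokes}) gives $Z(\tau)=\int_\tau e^{-(b,y)}$ recursively for all
faces $\tau$ of $\rho$.

Start with $\tau=\rho$ and $y=0$, and repeat the following until $\tau=\{0\}$.
Take a ray $r$ of $\tau$, draw $t$ from the exponential distribution with rate
$(b,r)$, and add $tr$ to $y$.
Then replace $\tau$ by a facet $\tau'$, chosen with probability
\[
\frac{d_{\tau\tau'}(r)\,Z(\tau')}{(b,r)\,Z(\tau)} .
\]
By the partition used for Eq.~(\ref{stokes}) and induction on the dimension, $y$
has the density $e^{-(b,y)}/Z(\rho)$.
By Eq.~(\ref{decay}) and Cauchy's estimate on a small circle, each Laurent
coefficient of $Z(\rho)e^{(b,y)}H_\rho$ is bounded on $\rho$.
We thus have a bounded, unbiased Monte Carlo estimator for every Laurent
coefficient of $I$.

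\section{Size of the result}

A small number of sectors is useful only if the work has not been moved into the
integrands.
We therefore bound the size of the whole of Eq.~(\ref{formula}).

Consider a connected diagram with $k$ light-like legs, any number of off-shell
legs, and any set of massive lines.
The monomials of $\U$ correspond to the complements of spanning trees.
We call the kinematics \emph{otherwise generic} if $\F$ has exactly the following
monomials, with positive coefficients:
\begin{itemize}
\item $x_e$ times a monomial of $\U$, for each massive line $e$;
\item $\prod_{e\notin F}x_e$, for each spanning two-forest $F$ in which each tree
carries an off-shell leg or at least two legs.
\end{itemize}
For non-planar on-shell diagrams, positivity may require treating the Mandelstam
invariants as independent.

\begin{theorem}\label{size}
For otherwise generic kinematics, the number of cones of $\Sigma$ and the numbers
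$|K_\sigma|$ are at most $(20N)^{(4+2k^3)NE}$.
For fixed $N$ and $k$, one can construct Eq.~(\ref{formula}) and evaluate all its
integrands at given points, through any fixed order in $\epsilon$, in $2^{O(E)}$
operations.
\end{theorem}

Here an operation is an arithmetic operation, a comparison, a logarithm or an
exponential.

The proof uses one quantity that controls both faces and patterns.
For a finite set $B$ of integer points, let $\mathcal{L}(B)$ be the set of affine
functions with integer coefficients that are non-negative on $B$.
The \emph{type} of a list $w_1,\dots,w_s$ of points of $B$, where $s\ge0$ and
repetitions are allowed, is the function
\[
\mathcal{L}(B)\ni\ell\longmapsto\min\Bigl\{\sum_i\ell(w_i),\,N\Bigr\}.
\]
Let $t(B)$ be the number of different types.

\begin{lemma}\label{types}
The number of cones of $\Sigma$ and each $|K_\sigma|$ are at most $t(A)$.
\end{lemma}

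\begin{proof}
List all points of $A$ on a face of $\Delta$.
The type of this list is zero exactly at those $\ell$ which vanish on the face,
so it determines the face.

In a sector $\sigma$ put $v=\sum_jv_j$.
Each vector $m-v_j$ has the form $w-v$ with $w\in A$.
The pattern of $\sum_i(w_i-v)$ is determined by the values of the type of
$(w_i)$ at the functions $\ell(w)=(w-v,r)$, where $r$ is a ray of $\sigma$.
\end{proof}

We identify a matroid on $E$ elements with the set of $0/1$ vectors of its bases.
Two published facts are needed.
\begin{itemize}
\item \emph{Bijective exchange} \cite{Brualdi}.
For bases $v$ and $w$ there is a bijection $\phi:v\setminus w\to w\setminus v$
such that, for each $e\in v\setminus w$, replacing $e$ by $\phi(e)$ in $v$ gives
a basis.
\item \emph{Weight splitting} \cite{Frank}.
Let $B$ and $B'$ be matroids on the same elements with $B\cap B'\ne\emptyset$.
Every $r\in\Z^E$ is a sum $r'+r''$ of integer vectors with
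$\min_{B\cap B'}(r,\cdot)=\min_B(r',\cdot)+\min_{B'}(r'',\cdot)$.
\end{itemize}

\begin{lemma}\label{calculus}
For finite sets $B,B'\subset\Z^E$, both $t(B\cup B')$ and $t(B+B')$ are at most
$t(B)\,t(B')$.
If $B$ and $B'$ are matroids, then also $t(B\cap B')\le t(B)\,t(B')$, and
$t(B)\le(20N)^{NE}$.
\end{lemma}

\begin{proof}
For each product bound we assign to a given list one list in $B$ and one in $B'$,
whose two types determine the given type.

For the union, divide the list into points of $B$ and points of $B'$.
A function in $\mathcal{L}(B\cup B')$ belongs to both $\mathcal{L}(B)$ and
$\mathcal{L}(B')$, and its two sums add.

For the sum, write each point as $w'+w''$ with $w'\in B$ and $w''\in B'$.
Given $\ell=(r,\cdot)-c$ in $\mathcal{L}(B+B')$, let $c'=\min_B(r,\cdot)$.
Then $\ell'=(r,\cdot)-c'$ lies in $\mathcal{L}(B)$, the function
$\ell''=(r,\cdot)-c+c'$ lies in $\mathcal{L}(B')$, and
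$\ell(w'+w'')=\ell'(w')+\ell''(w'')$.

For the intersection, which we may assume non-empty, use the same list twice.
Weight splitting writes each $\ell\in\mathcal{L}(B\cap B')$ as $\ell'+\ell''$ with
$\ell'\in\mathcal{L}(B)$ and $\ell''\in\mathcal{L}(B')$.

It remains to bound $t(B)$ for a matroid.
Fix a basis $v$, and let $\mathcal{L}_v$ consist of the $\ell\in\mathcal{L}(B)$
with $\ell(v)=0$.
These have the form $\ell(w)=(r,w-v)$, so
\[
\sum_i\ell(w_i)=(r,M),\qquad M=\sum_i(w_i-v).
\]
Consider the vectors $\xi=w-v$ for which $w$ is a basis obtained from $v$ by one
exchange.
Each is a difference of two unit vectors, so they form the edges of a bipartite
graph between $v$ and its complement.
By bijective exchange, $M=\sum n_\xi\xi$ with integers $n_\xi\ge0$.
The alternating sum of the $\xi$ around a cycle of this graph is zero.
By subtracting such sums we can arrange that the edges with $n_\xi>0$ form a
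forest.
There are then fewer than $E$ of them.

Each $(r,\xi)$ is a non-negative integer.
Replacing $n_\xi$ by $\min\{n_\xi,N\}$ therefore leaves $\min\{(r,M),N\}$
unchanged for all $\ell\in\mathcal{L}_v$.
After this replacement $\sum_e|M_e|\le2NE$, and the signs of the entries of $M$
are prescribed by $v$.
So the types have at most
\[
\binom{2NE+E}{E}\le\bigl(e(2N+1)\bigr)^E\le(9N)^E
\]
different restrictions to $\mathcal{L}_v$.

There are at most $2^{NE}$ lists of length less than $N$.
For any other list, an $\ell$ with $\sum_i\ell(w_i)<N$ vanishes at one of
$w_1,\dots,w_N$.
The type is thus determined by these $N$ bases and by its restrictions to
$\mathcal{L}_{w_1},\dots,\mathcal{L}_{w_N}$.
Hence $t(B)\le2^{NE}+(18N)^{NE}\le(20N)^{NE}$.
\end{proof}

The relation between matroids and Symanzik polynomials with off-shell legs is
well known \cite{TH,Walther}.
Light-like legs lead to intersections of two matroids.

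\begin{proof}[Proof of Theorem~\ref{size}]
We work with the homogeneous exponents in $\Z^E$, since deleting the last
coordinate cannot increase $t$.
Passing from sets of lines to their complements does not change $t$.

For a set $Y$ of legs, let $B_Y$ be the set of spanning two-forests with legs of
$Y$ on both trees.
This set is empty or a matroid.
To see this, append to the signed incidence matrix of the diagram a column $q$.
Let $q$ be supported on the vertices carrying $Y$, with total sum zero, and
generic otherwise.
A set of lines completes $q$ to a basis exactly when it is a spanning two-forest
on whose trees $q$ has non-zero sums.
So $B_Y$, if not empty, is the contraction of a vector matroid by $q$.

Let $X$ be the set of off-shell legs.
Suppose first that $X$ contains a leg $o$.
A two-forest contributes to $\F$ exactly when it splits $X$ or separates two
light-like legs from $o$.
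The contributing forests therefore form the set
\[
B_X\;\cup\;\bigcup_{i\ne j}\bigl(B_{\{o,i\}}\cap B_{\{o,j\}}\bigr),
\]
where $i$ and $j$ are light-like.
If $X$ is empty, each tree must carry at least two legs.
For $k<4$ no forest does so.
For $k\ge4$ fix any leg $o$.
The contributing forests then form the union of the sets
$B_{\{o,i\}}\cap B_{\{j,j'\}}$ with $o,i,j,j'$ distinct.
In each case there are at most $k^3$ intersections.

The support of $\U$ is a matroid.
The support of the mass terms of $\F$, if there are any, is the sum of this
matroid and a matroid of rank one.
So $A$ is built from at most $4+2k^3$ matroids by the operations of
Lemma~\ref{calculus}.
With Lemma~\ref{types}, this proves the first claim.

For the second claim, it suffices that every step takes time polynomial in $E$,
$t(A)$ and $|A|\le4^E$.
Linear programming finds the smallest face of $\Delta$ containing given points of
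$A$.
Adding one point at a time then lists all faces.
Integer linear algebra gives the rays and the distances $d_{\rho\rho'}(r)$.
The set $K_\sigma$ is listed by adding the patterns $\kappa(m-v_j)$ until nothing
new appears.
Equations~(\ref{gdef}) and (\ref{power}) need polynomially many products in an
algebra of dimension $|K_\sigma|$.
Equations~(\ref{weights}) and (\ref{formula}) involve at most $t(A)^4$ terms.
All series in $\epsilon$ are needed to only $n+O(1)$ terms.
\end{proof}

The sampling of the previous section also takes time polynomial in $E$ and the
number of cones, so it obeys the same bound.

\section{Lower bound for factorization}

We now show that no improvement of step 3 can reach the bound of
Theorem~\ref{size}.
By a \emph{factorizing decomposition} we mean a finite family of maps
$z\mapsto x(z)$ from $(0,1)^n$ to $\R_{>0}^n$ with two properties:
\begin{itemize}
\item the union of the images is dense;
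\item for each map, every $x_i(z)$ and every $P_j(x(z))$ lies between two
positive multiples of a monomial in $z$ with real exponents.
\end{itemize}
This includes Hepp sectors, the iterative strategies, and the geometric
strategies with any triangulation, with or without additional rays.
The images may overlap.
Put
\[
Q_d=\frac{2^d\,d!}{(d+1)^{(d+1)/2}}\;\ge\;\Bigl(\frac{2\sqrt d}{e}\Bigr)^d
\qquad(d\ge1),
\]
where the inequality follows from Stirling's bound.
This is the classical volume bound for dividing a cube into simplices; see
Ref.~\cite{Smith}.

\begin{lemma}\label{cube}
Suppose that $s$ sectors of $\Sigma$ each have a face, possibly the sector
itself, that is linearly isomorphic to the cone over a $d$-cube.
Then every factorizing decomposition has at least $sQ_d$ maps.
Every triangulation of such a face has at least $Q_d$ cones.
\end{lemma}

\begin{proof}
By Hadamard's inequality, a simplex inside $[-1,1]^d$ has volume at most
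$(d+1)^{(d+1)/2}/d!$.
At least $Q_d$ such simplices are needed to cover the cube.
This proves the last statement.

Put $t_i=-\log z_i$.
Each map has the form $y=Mt+O(1)$ with a real matrix $M$.
We associate with it the closed cone $M\R_{\ge0}^n$.
Every point of $\R^n$ lies within a fixed distance of the union of these cones.
By scaling, the cones cover $\R^n$.
Those with invertible $M$ already cover $\R^n$, because their union is closed and
dense.
We keep only these cones, which are simplicial.

Let $\varphi(y)=\min_{m\in\Delta}(m,y)$.
Positivity of the coefficients gives $-\log\prod_jP_j=\varphi(y)+O(1)$.
As $\varphi$ is Lipschitz, the second property of the maps shows that
$\varphi(Mt)$ differs from a linear function of $t$ by a bounded amount.
By homogeneity it is linear for $t\ge0$.
Choose a vertex $v$ of $\Delta$ that attains the minimum at an interior point of
$M\R_{\ge0}^n$.
On this cone $(v,y)-\varphi(y)$ is linear and non-negative, and it has an interior
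zero.
So it vanishes, and the cone lies in the sector of $v$.

It follows that each sector is covered by the simplicial cones contained in it,
and no such cone lies in two sectors.
A face of the sector meets each of these cones in a face of that cone, which is
again simplicial.
Taking a cross-section, we obtain a cover of the cube by simplices inside it.
So each of the $s$ sectors contains at least $Q_d$ of the cones.
\end{proof}

\begin{theorem}\label{lower}
Let all lines be massive, with otherwise generic kinematics and $k=0$.
\begin{enumerate}
\item[(a)] For the banana diagram with $E\ge3$ lines, Theorem~\ref{main} uses
$E(E-1)$ sectors.
Every factorizing decomposition needs at least $E(E-1)\,Q_{E-2}$.
\item[(b)] For a diagram with $L\ge3$ loops, a Hamiltonian cycle and no
self-loops, every factorizing decomposition needs at least $Q_{L-2}$ sectors.
If all vertices have valence at most four, $\nu_e=1$ and $D=4-2\epsilon$, then
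Theorem~\ref{size} applies with $N=2$.
\item[(c)] For each $d\ge3$ there is a diagram with $E=4d+2$ lines which, for
$\nu_e=1$ and $D=4-2\epsilon$, has only logarithmic divergences, and for which
every triangulation of the divergent cones has at least $Q_d$ cones.
Theorem~\ref{size} applies to it with $N=1$.
\end{enumerate}
\end{theorem}

Here a cone is called divergent if $(a,y)$ vanishes on it at $\epsilon=0$.
The convergent formula of Ref.~\cite{Sal2}, its Eq.~(23), has one term for each
cone of a triangulation as in (c).
Examples for (b) are the four-point $\phi^4$ diagrams obtained from a cycle of
$L+1$ lines by doubling $L-1$ of them.
They have $E=2L$, so the lower bound is $2^{\Omega(E\log E)}$.

\begin{proof}
Identify $\R^n$ with $\R^E$ modulo $(1,\dots,1)$.
For massive lines, $\F$ has the same monomials as $\U\sum_ex_e$.
So $\Sigma$ is the common refinement of the fans of $\U$ and of $\sum_ex_e$;
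compare Ref.~\cite{Schultka}.
The monomial of a spanning tree $T$ dominates $\U$ when $T$ has maximal weight
$\sum_{e\in T}y_e$.
Thus the cones of $\Sigma$ are the faces of the cones $\sigma(T,e_0)$ given by
\begin{equation}\label{order}
\begin{aligned}
&y_e\le y_{e'}&&\text{for $e\notin T$ and $e'$ on the path in $T$ joining the
ends of $e$},\\
&y_{e_0}\le y_e&&\text{for all $e$}.
\end{aligned}
\end{equation}
A point of such a cone is a non-negative combination of the indicator vectors of
its upper level sets, and these also satisfy Eq.~(\ref{order}).
So each ray is the indicator vector $1_\gamma$ of a non-empty proper set $\gamma$
of lines.
Both $\U$ and $\F$ vanish along it to the order $L_\gamma$, the number of loops of
$\gamma$.
For $\nu_e=1$ this gives
\begin{equation}\label{omega}
\omega_{1_\gamma}=|\gamma|-2L_\gamma+\epsilon L_\gamma .
\end{equation}
In particular, $\epsilon$ regulates every divergent ray.

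(a) A spanning tree is a single line $e_1$.
The sectors are the cones $\{y_{e_0}\le y_e\le y_{e_1}\text{ for all }e\}$ with
$e_0\ne e_1$.
They form the normal fan of the root polytope; compare Ref.~\cite{CNV}.
Each is the cone over an $(E-2)$-cube, and Lemma~\ref{cube} applies with
$s=E(E-1)$.

(b) Let $T$ be the Hamiltonian cycle with one line $e_1$ removed.
There are $L-1$ lines outside the cycle; take one of them as $e_0$.
In Eq.~(\ref{order}), turn the inequalities $y_{e_1}\le y_{e'}$, $e'\in T$, into
equalities.
The resulting face is given by $y_{e_0}\le y_e\le y_{e_1}$ for the other $L-2$
lines outside the cycle.
It is the cone over an $(L-2)$-cube, and Lemma~\ref{cube} applies.

To bound $N$, note that $\gamma$ is connected whenever $1_\gamma$ is a ray.
Indeed, if $\gamma$ consists of vertex-disjoint parts $\gamma_1$ and $\gamma_2$,
then $L_\gamma=L_{\gamma_1}+L_{\gamma_2}$.
Every sector containing $1_\gamma$ then contains $1_{\gamma_1}$ and
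$1_{\gamma_2}$, so $1_\gamma$ is not a ray.
Let a connected proper $\gamma$ have $V_\gamma$ vertices.
The valence bound gives $|\gamma|\le2V_\gamma$, and equality would make $\gamma$
the whole diagram.
Hence $|\gamma|-2L_\gamma=2V_\gamma-2-|\gamma|\ge-1$, and $N=2$ suffices by
Eq.~(\ref{omega}).

(c) Take vertices $u,v,w_1,\dots,w_d,z_1,\dots,z_d$.
Join $u$ and $v$ by two lines.
Add the lines $uw_i$, $vw_i$ and $w_iz_i$, and the cycle $z_1\cdots z_d$.
Then $E=4d+2=2L$, so $\lambda_1=2$ and $\lambda_2=0$ at $\epsilon=0$.

One line $uv$, all lines $uw_i$, the line $w_1z_1$ and the path $z_1\cdots z_d$
form a spanning tree.
Its complement is also a spanning tree.
Therefore $\sum_ey_e\ge2\min_T\sum_{e\notin T}y_e$ for all $y$.
This says that $\omega_r(0)\ge0$ for all rays, so all divergences are
logarithmic.

Now let $T$ consist of one line $uv$ and all lines $uw_i$ and $w_iz_i$, and let
$e_0=z_1z_2$.
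Turn inequalities of Eq.~(\ref{order}) into equalities so that $y$ takes
\begin{itemize}
\item one value $\alpha$ on the two lines $uv$,
\item one value $\beta_i$ on $uw_i$ and $vw_i$, for each $i$,
\item one value $\eta$ on the cycle and on all lines $w_iz_i$.
\end{itemize}
The remaining conditions are $\eta\le\beta_i\le\alpha$, which define the cone over
a $d$-cube.
On this cone, at $\epsilon=0$,
\[
(a,y)=\sum_{e\in T}y_e-\sum_{e\notin T}y_e=0,
\]
because both sums equal $\alpha+\sum_i\beta_i+d\eta$.
So the cone is divergent, and the last statement of Lemma~\ref{cube} applies.
\end{proof}

\section{Comparison and conclusion}

The method has not been implemented, but published data bound its number of
sectors for standard diagrams.
Ref.~\cite{KU2} lists the number of cones before triangulation.
Those cones are the $n$-dimensional intersections of our sectors with the primary
sectors, so their number is an upper bound for ours.
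Table~\ref{tab} gives the comparison.
The gap becomes much wider at high loop order.
For the massive banana with twelve lines, Theorem~\ref{lower}(a) gives 132
sectors, against more than $9\times10^5$ for any factorizing decomposition.

\begin{table}[!ht]
\caption{\label{tab}
Numbers of $n$-dimensional sectors.
The first and last columns of numbers come from the table of Ref.~\cite{KU2}.
The G2 entries come from the rows of Table~1 of Ref.~\cite{SecDec} in which the
Kaneko--Ueda counts are 266 and 360.
In every method, the subtractions also produce lower-dimensional integrals, which
are not counted here.}
\begin{center}
\begin{tabular}{|l|r|r|r|}
\hline
Diagram & Kaneko--Ueda & G2 & Theorem~\ref{main}\\
\hline
Box & 12 & & $\le8$\\
Tbubble & 48 & & $\le36$\\
Double box, $p_i^2=0$ & 266 & 166 & $\le106$\\
Double box, $p_4^2\ne0$ & 186 & & $\le100$\\
Non-planar double box & 360 & 235 & $\le120$\\
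Three-loop vertex (A8) & 684 & & $\le240$\\
Triple box & 6568 & & $\le856$\\
\hline
\end{tabular}
\end{center}
\end{table}

We have shown that the classification by dominant monomials is by itself enough
to separate the poles, for divergences of any degree.
For bounded $N$ and $k$ the result has single-exponential size, while the
factorization on which earlier sector decompositions rely forces a
superexponential number of sectors in the worst case.

The results have three limitations.
They assume positive coefficients, so thresholds are not treated.
Theorem~\ref{size} bounds the cost of constructing and evaluating the integrands,
but not the number of Monte Carlo points needed for a given accuracy.
Its constants are also crude, and for a logarithmically divergent integral with
few divergent cones the formula of Ref.~\cite{Sal2} can be shorter than
Eq.~(\ref{formula}).

\begin{thebibliography}{99}
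\bibitem{BH} T.~Binoth and G.~Heinrich,
Nucl.\ Phys.\ B {\bf 585} (2000) 741 [arXiv:hep-ph/0004013].

\bibitem{BW} C.~Bogner and S.~Weinzierl,
Comput.\ Phys.\ Commun.\ {\bf 178} (2008) 596 [arXiv:0709.4092].

\bibitem{ST} A.~V.~Smirnov and M.~N.~Tentyukov,
Comput.\ Phys.\ Commun.\ {\bf 180} (2009) 735 [arXiv:0807.4129].

\bibitem{KU1} T.~Kaneko and T.~Ueda,
``A geometric method of sector decomposition,'' arXiv:0908.2897.

\bibitem{KU2} T.~Kaneko and T.~Ueda,
``Sector decomposition via computational geometry,'' arXiv:1004.5490.

\bibitem{SecDec} S.~Borowka, G.~Heinrich, S.~P.~Jones, M.~Kerner, J.~Schlenk and
T.~Zirke, Comput.\ Phys.\ Commun.\ {\bf 196} (2015) 470 [arXiv:1502.06595].

\bibitem{NP} L.~Nilsson and M.~Passare,
J.\ Geom.\ Anal.\ {\bf 23} (2013) 24 [arXiv:1010.5060].

\bibitem{BFP} C.~Berkesch, J.~Forsg{\aa}rd and M.~Passare,
``Euler--Mellin integrals and A-hypergeometric functions,'' arXiv:1103.6273.

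\bibitem{Panzer} E.~Panzer,
``On hyperlogarithms and Feynman integrals with divergences and many scales,''
arXiv:1401.4361.

\bibitem{MPS} A.~von Manteuffel, E.~Panzer and R.~M.~Schabinger,
``A quasi-finite basis for multi-loop Feynman integrals,'' arXiv:1411.7392.

\bibitem{Borinsky} M.~Borinsky,
Ann.\ Inst.\ H.\ Poincar\'e D {\bf 10} (2023) 635 [arXiv:2008.12310].

\bibitem{Hillman} A.~Hillman,
``A subtraction scheme for Feynman integrals,'' arXiv:2311.03439.

\bibitem{Sal1} G.~Salvatori,
``The tropical geometry of subtraction schemes,'' arXiv:2406.14606.

\bibitem{SubTropica} M.~Giroux, S.~Mizera and G.~Salvatori,
``SubTropica,'' arXiv:2604.20954.

\bibitem{Sal2} G.~Salvatori,
``The tropical subtraction scheme,'' arXiv:2612.17265.

\bibitem{Schnetz} O.~Schnetz,
``Singular parametric integration,'' arXiv:2612.37029.

\bibitem{Solomon} L.~Solomon, J.\ Combin.\ Theory {\bf 2} (1967) 603.

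\bibitem{Lasserre} J.~B.~Lasserre, J.\ Optim.\ Theory Appl.\ {\bf 39} (1983) 363.

\bibitem{Barvinok} A.~I.~Barvinok, Discrete Comput.\ Geom.\ {\bf 10} (1993) 123.

\bibitem{BEF} B.~B\"ueler, A.~Enge and K.~Fukuda,
in {\em Polytopes: Combinatorics and Computation}, Birkh\"auser, 2000, p.~131.

\bibitem{Brualdi} R.~A.~Brualdi, Bull.\ Austral.\ Math.\ Soc.\ {\bf 1} (1969) 161.

\bibitem{Frank} A.~Frank, J.\ Algorithms {\bf 2} (1981) 328;
see also A.~Schrijver, {\em Combinatorial Optimization}, Springer, 2003,
Chapter~41.

\bibitem{TH} F.~Tellander and M.~Helmer,
``Cohen--Macaulay property of Feynman integrals,'' arXiv:2108.01410.

\bibitem{Walther} U.~Walther,
``On Feynman graphs, matroids, and GKZ-systems,'' arXiv:2206.05378.

\bibitem{Smith} W.~D.~Smith, European J.\ Combin.\ {\bf 21} (2000) 131.

\bibitem{Schultka} K.~Schultka,
``Toric geometry and regularization of Feynman integrals,'' arXiv:1806.01086.

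\bibitem{CNV} L.~de la Cruz, P.~P.~Novichkov and P.~Vanhove,
``Fano and reflexive polytopes from Feynman integrals,'' arXiv:2512.10518.
\end{thebibliography}
\end{document}
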